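# A short proof of the endpoint commutator theorems for Hardy spaces of admissible functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui, Duong and Ky characterized the symbols whose commutators with singular integrals map the Hardy space $H^1_\rho$ into $L^1$ or into itself. We prove their four main theorems directly from the atomic definition, using only classical real-variable tools. The proof needs no duality, molecular characterization, maximal characterization or finite atomic decomposition, and it removes the restriction on the growth exponent $\theta$. We also show that their necessity statements can fail without reverse doubling, and we give the form that holds on every space of homogeneous type.

## 1. Introduction

### Setting

Let $(X,d,\mu)$ be a space of homogeneous type, with quasi-metric constant $\kappa$ and doubling constant $C_\mu$. As in [BDK], $\mu$ is Borel regular and, for some $\alpha\in(0,1]$,
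$$|d(x,z)-d(y,z)|\lesssim (d(x,z)+d(y,z))^{1-\alpha}d(x,y)^\alpha. \tag{1}$$
Let $\rho>0$ be *admissible*:
$$\rho(x)\le c_0\,\rho(y)\bigl(1+d(x,y)/\rho(x)\bigr)^{k_0}\qquad(x,y\in X). \tag{2}$$
In particular, $d(x,y)\lesssim\rho(x)$ implies $\rho(x)\lesssim\rho(y)$.

The letter $B$ always denotes a ball $B(x,r)$, and $B^*=B(x,\rho(x))$. Integrals are taken against $\mu$, and $f_B$ is the mean of $f$ on $B$. Put
$$e_B=\frac{\mathbf 1_B}{\mu(B)},\qquad \langle f\rangle_{q,B}=\frac{\|f\|_{L^q(B)}}{\mu(B)^{1/q}},\qquad |f|_{q,B}=\mu(B)\langle f\rangle_{q,B}.$$

**The Hardy space.** For $1<q\le\infty$ and $r<\rho(x)$, a *$q$-atom* on $B$ is a function $a$ supported in $B$ with $|a|_{q,B}\le1$, and with $\int a=0$ if $r<\rho(x)/4$. "Atom" means $\infty$-atom. The Banach space $H=H^1_\rho(X)$ consists of the $L^1$ sums $\sum\lambda_ka_k$ of atoms with $\sum|\lambda_k|<\infty$, normed by $\inf\sum|\lambda_k|$. By Lemma 1 below, $q$-atoms give the same space.

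**Symbols.** Write $\mathrm{MO}(b,B)=\langle b-b_B\rangle_{1,B}$ and
$$w(B)=1+\frac r{\rho(x)},\qquad L(B)=\log\Bigl(e+\frac{\rho(x)}r\Bigr),\qquad \ell(B)=1+\log^+\frac{\mu(B^*)}{\mu(B)}.$$
For $\theta\ge0$ let
$$\|b\|_\theta=\sup_B\frac{\mathrm{MO}(b,B)}{w(B)^\theta},\qquad \|b\|_{\theta,\ell}=\sup_B\frac{\ell(B)\,\mathrm{MO}(b,B)}{w(B)^\theta},$$
and define $\|b\|_{\theta,L}$ likewise. In the notation of [BDK], $\|b\|_\theta$ and $\|b\|_{\theta,L}$ are the norms of $\mathrm{BMO}_{\rho,\theta}$ and $\mathrm{BMO}^{\log}_{\rho,\theta}$.

Doubling gives $\ell\lesssim L$. Reverse doubling gives $\mu(B^*)\gtrsim(\rho(x)/r)^\beta\mu(B)$ for some $\beta>0$ and all $r<\rho(x)$, and hence $\ell\simeq L$.

**Operators.** The class $\mathcal K_{\theta,q}$ consists of the sublinear operators $T$, bounded on $L^q$ and from $H$ to $L^1$, such that
$$\|(b-b_B)Ta\|_1\lesssim\|b\|_\theta$$
for all $b$, all $B$ and all $q$-atoms $a$ on $B$.

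A *CZ operator* is an $(s,\delta,\rho)$-Calderón–Zygmund operator for some $1<s<\infty$ and $0<\delta\le1$. This is a bounded linear map $T:L^s\to L^{s,\infty}$ with $Tf=\int K(\cdot,y)f(y)\,d\mu(y)$ off the support of $f$, whose kernel satisfies
$$\begin{aligned}
\mu(B(x,R))^{1-1/s}\,\|K(\cdot,y)\|_{L^s(E)}&\le C_N(1+R/\rho(x))^{-N}\quad\text{for all }N,\\
\mu(B(x,R))^{1-1/s}\,\|K(\cdot,y)-K(\cdot,x)\|_{L^s(E)}&\le C\,(d(x,y)/R)^\delta.
\end{aligned}\tag{3}$$
Here $E=\{R\le d(\cdot,x)<2\kappa R\}$ and $d(x,y)\le R/(2\kappa)$. (The second condition is printed in [BDK] with the variables of $K$ interchanged. The form (3) is the one used in the proof of Lemma 3.2 there.) The only property of $T^*1$ that we use is $\int Ta=\int a\,T^*1$ for atoms of mean zero.

**Commutators.** As in [K1] and the proofs of [BDK], set
$$[b,T]f(y)=T\bigl((b(y)-b)f\bigr)(y).$$
For linear $T$ this is $bTf-T(bf)$. For sublinear $T$ only its modulus matters. The modulus is well defined because $|T((c-b)f)|$ is Lipschitz in $c$ with constant $|Tf|$.

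Commutator norms are taken over the space $D$ of boundedly supported functions that lie in some $L^p$ with $p>1$. Lemmas 1 and 2 show that $D$ is a dense subspace of $H$, and that $bD\subset D$ if $\|b\|_\theta<\infty$.

### The result

**Theorem.** *Let $\theta\ge0$, $1<q\le\infty$ and $\|b\|_\theta<\infty$. The constants below do not depend on $b$.*

**(A)** *If $T\in\mathcal K_{\theta,q}$ is of weak type $(1,1)$, then $\|[b,T]\|_{H\to L^{1,\infty}}\lesssim\|b\|_\theta$.*

**(B)** *The commutator $[b,T]$ is bounded from $H$ to $L^1$ for every $T\in\mathcal K_{\theta,q}$ if and only if $\|b\|_{\theta,\ell}<\infty$. In that case $\|[b,T]\|_{H\to L^1}\lesssim\|b\|_{\theta,\ell}$.*

**(C)** *If $T$ is a CZ operator with $\|T^*1\|_{0,\ell}<\infty$, then $\|[b,T]\|_{H\to H}\lesssim\|b\|_{\theta,\ell}$.*

**(D)** *Let $T_1,\dots,T_n$ be CZ operators with $\|f\|_H\lesssim\|f\|_1+\sum_i\|T_if\|_1$ for $f\in H$. Then*
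$$\|b\|_{\theta,\ell}\simeq\|b\|_\theta+\sum_i\|[b,T_i]\|_{H\to L^1}.$$
*If also $\|T_i^*1\|_{0,\ell}<\infty$ for all $i$, the same holds with the norms $\|[b,T_i]\|_{H\to H}$.*

### Previous results and what is new

Bongioanni, Harboure and Salinas [BHS] introduced the classes $\mathrm{BMO}_{\rho,\theta}$ and $\mathrm{BMO}^{\log}_{\rho,\theta}$. Ky [K1] proved the $H\to H$ characterization for Schrödinger Riesz transforms on $\mathbb R^n$. Hung and Ky [HK] treated pseudo-differential operators on $h^1(\mathbb R^n)$.

The general results are Theorems 1.1–1.4 of Bui, Duong and Ky [BDK]. They are (A)–(D) with $L$ in place of $\ell$, under the restriction $\theta<c/(i(\rho)+1)$. Here $i(\rho)$ is the infimum of the exponents $k_0$ in (2), and $c\le1$ depends on the statement.

Since $\ell\lesssim L$, our theorem contains all their boundedness assertions on every space of homogeneous type. Under reverse doubling it contains all four theorems, now for every $\theta\ge0$. Reverse doubling is not stated in [BDK], but it is a standing assumption of the papers [K2, YZ] on which their proof rests. Section 5 shows that the necessity assertions with the weight $L$ can be false without it.

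The proof in [BDK] relies on the following results:

- a molecular theorem and a $T1$ theorem [K2], which depend on the predual of $H$ [DHK];
- the duality between $H$ and $\mathrm{BMO}_\rho$ [YYZ], with a logarithmic test function;
- finite atomic decompositions [YZ];
- the approximation of the identity of [AH] and the radial maximal characterization of $H$ [BDL].

We use none of these. Our upper bounds rest on one observation: a function supported in $B$ lies in $H$ at the cost of a factor $\ell(B)$, with no cancellation required, and the oscillation of $b$ pays exactly this factor. All our lower bounds come from one pointwise inequality for an explicit maximal function.

Several ingredients are known. The splitting of $[b,T]a$ and the test atom in Section 4 are standard. Decay estimates like (6) occur for particular operators in [K1], [HK] and [BDK, §4.3]. Lemma 1 is a direct counterpart of the familiar logarithmic bound for averages of $\mathrm{bmo}$ functions, which [HK] exploits by duality. Telescoping over concentric balls is also used in [DL].

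### Classical tools

We use Vitali's covering lemma, the Hardy–Littlewood maximal theorem, and three further classical facts. None of them involves $\rho$.

**Coifman–Weiss** [CW2, Theorem A]. Let $q>1$. A mean-zero $f\in L^q$ supported in $B$ is an $L^1$ sum $\sum\lambda_ka_k$ with $\sum|\lambda_k|\lesssim|f|_{q,B}$. Each $a_k$ has mean zero and satisfies $|a_k|\le e_{Q_k}$ for some ball $Q_k$.

**John–Nirenberg.** There is a constant $A$ such that, for $1\le p<\infty$,
$$\langle b-b_B\rangle_{p,B}\lesssim_p\sup\{\mathrm{MO}(b,B(y,t)):\ d(x,y)\le Ar,\ t\le Ar\}. \tag{4}$$
For metrics, see [BB, §3.3] or [ABKY, §3]. The quasi-metric case follows because a power of $d$ is comparable to a metric [MS].

**Calderón–Zygmund** [CW1, Chapter III]. A linear operator of weak type $(s,s)$ whose kernel satisfies Hörmander's condition is of weak type $(1,1)$, and so is bounded on $L^q$ for $1<q<s$. Summing the second line of (3) over annuli gives Hörmander's condition.

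## 2. The cost and the gain of a logarithm

**Lemma 1.** *Let $1<q\le\infty$ and let $f\in L^q$ be supported in $B$. Then $\|f\|_H\lesssim\ell(B)|f|_{q,B}$. If $\int f=0$, the factor $\ell(B)$ can be omitted.*

*Proof.* First let $q=\infty$ and $r\ge\rho(x)$. Every $y\in B$ has $\rho(y)\lesssim r$, since $\rho(y)>r$ forces $\rho(y)\lesssim\rho(x)$ by (2). By Vitali's lemma, $B$ is covered by countably many balls $Q_i=B(y_i,\rho(y_i)/2)$, $y_i\in B$, such that the balls $cQ_i$ are disjoint for a fixed $c>0$. They all lie in $CB$, so $\sum\mu(Q_i)\lesssim\mu(B)$. Cut $f$ into disjointly supported pieces, one in each $Q_i$. Each piece is $\|f\|_\infty\mu(Q_i)$ times an atom, so $\|f\|_H\lesssim|f|_{\infty,B}$.

Next let $\int f=0$. Each $a_k$ in the Coifman–Weiss decomposition is an atom or falls under the first case. Hence $\|f\|_H\lesssim|f|_{q,B}$. In particular,
$$\|e_Q-e_{Q'}\|_H\lesssim1\quad\text{for balls }Q\subset Q'\text{ with }\mu(Q')\lesssim\mu(Q). \tag{5}$$

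In general, after subtracting $(\int f)e_B$, it remains to show $\|e_B\|_H\lesssim\ell(B)$. Select $B$ and keep doubling its radius. Select a new ball whenever the measure has at least doubled since the last selection. Stop at the first ball of radius at least $\rho(x)$, and select it too. Consecutive selected balls have measure ratio at most $2C_\mu$. All but the last lie in $B^*$, so there are $O(\ell(B))$ of them. Telescope using (5), and apply the first case to the last ball. ∎

From now on, $B_j=(2\kappa)^jB$.

**Lemma 2.** *For $1\le p<\infty$ and $j\ge1$,*
$$\ell(B_j)\,\langle b-b_B\rangle_{p,B_j}\lesssim j\,w(B_j)^{(k_0+1)\theta}\,\|b\|_{\theta,\ell}.$$
*The same holds with $\ell$ replaced by $1$ and $\|b\|_{\theta,\ell}$ by $\|b\|_\theta$.*

*Proof.* Let $Q=B(y,t)$ be a ball occurring in (4). By (2), $w(Q)\lesssim w(B)^{k_0+1}$. Also $\ell(B)\lesssim\ell(Q)$. This is trivial if $r\ge\rho(x)$. Otherwise $\rho(x)\lesssim\rho(y)$, and it follows from $B^*\subset CQ^*$ and $Q\subset CB$.

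Thus (4) gives
$$\langle b-b_B\rangle_{p,B}\lesssim\Omega(B):=\ell(B)^{-1}w(B)^{(k_0+1)\theta}\|b\|_{\theta,\ell}.$$
Since $\Omega$ increases with the radius,
$$\langle b-b_B\rangle_{p,B_j}\le\langle b-b_{B_j}\rangle_{p,B_j}+\sum_{i=1}^j|b_{B_i}-b_{B_{i-1}}|\lesssim j\,\Omega(B_j).$$
The proof with $1$ in place of $\ell$ is the same. ∎

## 3. One estimate for three operators

For $Q=B(z,t)$ let $\varphi_Q=\min\{1,(2-d(\cdot,z)/t)_+\}$. This function equals $1$ on $Q$ and vanishes off $2Q$. Define
$$Mf=\sup_{Q=B(z,t),\ t\le\rho(z)}\Bigl|\int f\varphi_Q\Bigr|\,e_Q.$$
The function $Mf$ is lower semicontinuous and is at most a constant times the Hardy–Littlewood maximal function. So $M$ is of weak type $(1,1)$ and is bounded on $L^q$ for $1<q\le\infty$.

Put $U_1=B_1$ and $U_j=B_j\setminus B_{j-1}$ for $j\ge2$.

**Lemma 3.** *Let $T$ be the identity, $M$, or a CZ operator. Let $1<q<\infty$, with $q<s$ in the last case. There is $\varepsilon>0$ such that, for every $q$-atom $a$ on $B$, the pieces $m_j=\mathbf 1_{U_j}Ta$ satisfy*
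$$|m_j|_{q,B_j}\lesssim_N2^{-j\varepsilon}w(B_j)^{-N}\qquad(j\ge1,\ N\ge0). \tag{6}$$

*Proof.* For $j=1$, use $L^q$-boundedness and $w(B_1)\lesssim1$. This settles the identity.

For $j\ge2$ it suffices to prove, for some $\gamma\in(0,1]$,
$$\text{(i)}\ \ |m_j|_{q,B_j}\lesssim_N w(B_j)^{-N},\qquad\qquad\text{(ii)}\ \ |m_j|_{q,B_j}\lesssim2^{-j\gamma},$$
and to take the geometric mean. In (ii) we may assume $\int a=0$, because otherwise $w(B_j)\gtrsim2^j$ and (i) applies. Let $R=(2\kappa)^{j-1}r\ge2\kappa r$.

For a CZ operator, Minkowski's inequality and $\|a\|_1\le1$ turn the two lines of (3) into (i) and (ii), with $\gamma=\delta$.

For $M$, consider a ball $Q=B(z,t)$ with $t\le\rho(z)$ that meets $U_j$ and has $\int a\varphi_Q\ne0$. Then $2Q$ meets $B$, so $R\le\kappa r+3\kappa^2t$. Hence $R\lesssim t$ and $d(x,z)\lesssim t$. It follows that $\mu(B_j)\lesssim\mu(Q)$ and, by (2), that $R\lesssim\rho(z)\lesssim\rho(x)$.

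Therefore $|m_j|\lesssim1/\mu(B_j)$, and $m_j=0$ unless $w(B_j)\lesssim1$. This proves (i). By (1), $|\varphi_Q-\varphi_Q(x)|\lesssim(r/t)^\alpha\lesssim2^{-j\alpha}$ on $B$, which gives (ii) with $\gamma=\alpha$. ∎

**Proposition 4.** *For $T$, $q$ and $a$ as in Lemma 3, and every $\theta\ge0$,*
$$\|(b-b_B)Ta\|_H\lesssim\|b\|_{\theta,\ell},\qquad\|(b-b_B)Ta\|_1\lesssim\|b\|_\theta.$$
*Moreover $T\in\mathcal K_{\theta,q}$, and also $M\in\mathcal K_{\theta,\infty}$.*

*Proof.* Fix $p<\infty$ with $1/p+1/q<1$. Lemma 1 and Hölder's inequality, followed by Lemmas 2 and 3, give
$$\|(b-b_B)m_j\|_H\lesssim\ell(B_j)\,\langle b-b_B\rangle_{p,B_j}\,|m_j|_{q,B_j}\lesssim j\,2^{-j\varepsilon}\|b\|_{\theta,\ell}.$$
Sum over $j$. The $L^1$ estimate is the same computation without $\ell$.

By (6), $\|Ta\|_1\lesssim1$. Since $T$ is of weak type $(1,1)$, we have $|T(\sum\lambda_ka_k)|\le\sum|\lambda_k||Ta_k|$ almost everywhere. So $T$ is bounded from $H$ to $L^1$, and $T\in\mathcal K_{\theta,q}$. The last assertion holds because atoms are $2$-atoms. ∎

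## 4. Proof of the theorem

### Part (A) and sufficiency in (B)

Let $T\in\mathcal K_{\theta,q}$ and $f\in D$. Write $f=\sum\lambda_ka_k$, with atoms $a_k$ on balls $Q_k$ and $\sum|\lambda_k|\le2\|f\|_H$.

Suppose first that $b$ is bounded, and put
$$u=\sum\lambda_k(b-b_{Q_k})a_k=bf-\sum\lambda_kb_{Q_k}a_k\in H.$$
Proposition 4 for the identity gives $\|u\|_1\lesssim\|b\|_\theta\|f\|_H$ and $\|u\|_H\lesssim\|b\|_{\theta,\ell}\|f\|_H$.

For each constant $c$ we have $(c-b)f=\sum\lambda_k(c-b_{Q_k})a_k-u$ in $H$. Apply $T$ and take $c=b(y)$ at the point $y$. This gives
$$|[b,T]f|\le\sum|\lambda_k|\,|(b-b_{Q_k})Ta_k|+|Tu|.$$
The series has $L^1$ norm $\lesssim\|b\|_\theta\|f\|_H$. The bound $\|Tu\|_{1,\infty}\lesssim\|u\|_1$ now gives (A), and $\|Tu\|_1\lesssim\|u\|_H$ gives the estimate in (B). If $T$ is linear and $\|b\|_{\theta,\ell}<\infty$, the same computation without absolute values gives
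$$[b,T]f=\sum\lambda_k[b,T]a_k\quad\text{in }L^1. \tag{7}$$

For general $b$, let $b_n=b\min\{1,n/|b|\}$. Truncation is $1$-Lipschitz, so $\mathrm{MO}(b_n,Q)\le2\,\mathrm{MO}(b,Q)$ for every ball $Q$. Also $(b-b_n)f\to0$ in some $L^p$ with $p>1$, hence in $H$ by Lemma 1. Therefore
$$|[b-b_n,T]f|\le|b-b_n||Tf|+|T((b-b_n)f)|\longrightarrow0$$
almost everywhere along a subsequence. Fatou's lemma extends both estimates from $b_n$ to $b$.

When $f$ is an atom, $bTf\in L^1$, so this convergence also holds in $L^1$. Since $\|[b_n,T]a_k\|_1\lesssim\|b\|_{\theta,\ell}$ uniformly, dominated convergence for series extends (7) to $b$ as well.

### Part (C)

We first check that $T$ is bounded on $H$. Let $a$ be an atom on $B$. If $\int a=0$, then $|\int Ta|\le\mathrm{MO}(T^*1,B)\lesssim1/\ell(B)$. Otherwise $\ell(B)\lesssim1$. In both cases $\ell(B)|\int Ta|\lesssim1$. With $m_j$ as in Lemma 3,
$$Ta=\Bigl(\int Ta\Bigr)e_B+\sum_j\Bigl(m_j-e_{B_j}\int m_j\Bigr)+\sum_j(e_{B_j}-e_B)\int m_j.$$
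Lemma 1, (5) and (6) give $\|Ta\|_H\lesssim1+\sum_j(1+j)2^{-j\varepsilon}\lesssim1$. As $T:H\to L^1$ is continuous, $T$ is bounded on $H$.

Now $[b,T]a=(b-b_B)Ta-T((b-b_B)a)$. Proposition 4, applied to $T$ and to the identity, gives $\|[b,T]a\|_H\lesssim\|b\|_{\theta,\ell}$. Together with (7), this proves (C).

### Necessity in (B), and part (D)

We must bound $\ell(B)\mathrm{MO}(b,B)$ for $r<\rho(x)$, since $\ell(B)=1$ for all other balls.

If $r\le t\le\rho(x)$, then $\varphi_{B(x,t)}=1$ on $B$. So every integrable $g$ supported in $B$ satisfies
$$Mg\ge\Bigl|\int g\Bigr|\,\Phi,\qquad\text{where }\ \Phi=\sup_{r\le t\le\rho(x)}e_{B(x,t)}. \tag{8}$$
With $V_k=\mu\bigl(B(x,\min\{2^kr,\rho(x)\})\bigr)$,
$$\int\Phi\ \ge\ 1+\sum_{k\ge1}\frac{V_k-V_{k-1}}{V_k}\ \ge\ 1+\frac1{C_\mu}\sum_{k\ge1}\log\frac{V_k}{V_{k-1}}\ \ge\ \frac{\ell(B)}{C_\mu}. \tag{9}$$

Choose $|h|\le1$ with $h(b-b_B)=|b-b_B|$, and let $a=\frac12(h-h_B)e_B$. This is an atom of mean zero, and
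$$\int(b-c)a=\tfrac12\mathrm{MO}(b,B)\quad\text{for every constant }c.$$
By (8), $[b,M]a\ge\frac12\mathrm{MO}(b,B)\,\Phi$ pointwise. Hence, by (9),
$$\ell(B)\,\mathrm{MO}(b,B)\lesssim\|[b,M]\|_{H\to L^1}.$$
Since $M\in\mathcal K_{\theta,q}$, this completes (B).

For (D), let $g=(b-b_B)a\in D$, so that $T_ig=(b-b_B)T_ia-[b,T_i]a$. By (8), (9), Proposition 4 and the hypothesis on the $T_i$,
$$\begin{aligned}\ell(B)\,\mathrm{MO}(b,B)&\lesssim\|Mg\|_1\lesssim\|g\|_H\lesssim\|g\|_1+\sum_i\|T_ig\|_1\\&\lesssim\|b\|_\theta+\sum_i\|[b,T_i]\|_{H\to L^1}.\end{aligned}$$
The $H\to H$ norms dominate the $H\to L^1$ norms, so this proves one inequality in both assertions of (D). The reverse inequalities follow from $\|b\|_\theta\le\|b\|_{\theta,\ell}$, Proposition 4, (B) and (C). ∎

## 5. The weight $L$ cannot be used on every space

This example is not needed for the proof. It shows that the change from $L$ to $\ell$ is forced.

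Let $X=(\mathbb Z/3\mathbb Z)^{\mathbb N}$ with the uniform product measure, and let $\rho\equiv1$. Set $d(x,y)=2^{-2^n}$ when the longest common initial segment of $x\ne y$ has length $n\ge0$. This is an ultrametric, so (1) holds.

Balls are cylinders, and $B(x,r)$ has depth $n\ge1$ exactly when $2^{-2^n}<r\le2^{-2^{n-1}}$. Doubling the radius lowers the depth by at most one, so $\mu$ is doubling. A ball of depth $n$ has
$$\ell(B)=1+n\log3,\qquad L(B)\simeq2^n.$$

Let $b(x)=\sum_{k\ge1}x_k/k^2$, with $x_k\in\{0,1,2\}$. On a ball of depth $n$,
$$\frac2{3(n+1)^2}\le\mathrm{MO}(b,B)\le2\sum_{k>n}\frac1{k^2}\lesssim\frac1{n+1},$$
where the lower bound follows by conditioning on $x_{n+1}$. Thus $\|b\|_{\theta,\ell}<\infty$ and $\|b\|_{\theta,L}=\infty$ for every $\theta\ge0$. By (B), all commutators $[b,T]$ with $T\in\mathcal K_{\theta,q}$ map $H$ boundedly into $L^1$. So the implication (ii)⇒(i) of [BDK, Theorem 1.2] fails on this space.

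The converses in [BDK, Theorems 1.3 and 1.4] fail here too. The space $H$ is the triadic martingale Hardy space. Let $T$ cyclically permute the three values of each martingale difference on each cylinder. This permutation has no real eigenvector with coordinate sum zero, so Janson's theorem [J] gives $H=\{f\in L^1:Tf\in L^1\}$, with equivalent norms.

The operator $T$ is bounded on $L^2$, and $T^*1=0$. If $x$ and $y$ first differ in digit $m$, then $K(x,y)$ is $O(3^m)$ and depends only on their first $m$ digits. Hence (3) holds. By (C), $[b,T]$ is bounded on $H$, although $\|b\|_{\theta,L}=\infty$.
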